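\documentclass[12pt]{amsart}

\usepackage{amsthm}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\C{{\mathbb C}}
\newcommand\Z{{\mathbb Z}}
\newcommand\R{{\mathcal R}}
\newcommand\A{{\mathcal A}}
\newcommand\B{{\mathcal B}}
\newcommand\V{{\mathcal V}}
\newcommand\W{{\mathcal W}}
\newcommand\g{{\mathfrak g}}
\newcommand\h{{\mathfrak h}}
\newcommand\n{{\mathfrak n}}
\newcommand\pp{{\mathfrak p}}
\newcommand\mm{{\mathfrak m}}
\newcommand\hp{{\h^\prime}}
\newcommand\hpp{{\h^{\prime\prime}}}
\newcommand\La{\Lambda}
\newcommand\pd{\partial}
\newcommand\one{{\mathbf 1}}
\newcommand\Der{\operatorname{Der}}
\newcommand\Span{\operatorname{Span}}
\newcommand\wt{\operatorname{wt}}

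\begin{document}

\title[Weight $W(m,n)$-modules of intermediate growth]
{Simple weight $W(m,n)$-modules of prescribed intermediate growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that simple modules over Lie superalgebras of vector fields in two or more even
variables have a continuum of growth types. For every real $\alpha$ between $\frac12$ and
$\frac{m+1}{m+2}$ we construct a simple weight $W(m+1,n)$-module which grows like
$\exp(k^\alpha)$ and is supported on a given coset of the root lattice. The upper endpoint is
sharp, and oscillating growth can be prescribed as well. The same growth types occur for simple
modules over the vector fields on any irreducible affine variety of dimension $m+1$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\R$ be the algebra of regular functions on an irreducible complex affine variety $X$ of
dimension $m+1$, and let $\La$ be the Grassmann algebra on $\xi_1,\ldots,\xi_n$. Put
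$\A=\R\otimes\La$. This paper deals with simple modules over the Lie superalgebra
$\V=\Der\A$. The basic example is the torus, $\R=\C[t_0^{\pm1},\ldots,t_m^{\pm1}]$, for which
$\V=W(m+1,n)$.

For the torus, simple weight modules with finite multiplicities are known. They were classified
by Mathieu \cite{Ma} for the circle, by Billig and Futorny \cite{BF1} for $n=0$, and in general by
Billig, Futorny, Iohara and Kashuba \cite{BFIK} and by Xue and L\"u \cite{XL}. Two families
appear: quotients of tensor modules, and modules of the highest weight type. Families of simple
weight modules with infinite multiplicities were found in \cite{LZ}, Whittaker modules were
studied in \cite{OW}, \cite{MZ}, \cite{ZL}, \cite{FT}, and simple modules for a general
smooth variety were constructed in \cite{BFN}.

Once multiplicities are infinite, or there is no Cartan subalgebra at all, the first invariant of
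a simple module is its \emph{growth}. This is the dimension $\gamma(k)$ of the space obtained from
a vector by applying at most $k$ elements of a large finite subset of $\V$. Tensor modules have
polynomial growth. The vertex operator realizations of modules of the highest weight type
\cite{BF2} have the size of a Fock space, with $\log\gamma(k)$ of order $k^{1/2}$. At the other
extreme, $\log\gamma(k)$ has order $k^{(m+1)/(m+2)}$ for $U(\V)$ itself, cf.\ \cite{Sm}, \cite{P1}.
Both exponents are of the form $d/(d+1)$, which is the exponent of the symmetric algebra on the
functions on a variety of dimension $d$. One may ask whether this ``functional dimension'' $d$ of
a simple module has to be an integer.

We show that $d$ can be any real number from $1$ to $m+1$, even for weight modules, and that it
need not exist. Call a function $g\colon[1,\infty)\to(0,\infty)$ \emph{admissible} if
$$
\frac{g(k)}{k^{1/2}}\ \text{ is non-decreasing,}\qquad
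\frac{g(k)}{k^{(m+1)/(m+2)}}\ \text{ is non-increasing.}
$$
A simple module \emph{has growth $e^g$} if $\log\gamma(k)$ lies between two positive multiples of
$g(k)$ for large $k$, see Definition \ref{def-growth}. Our main result is the following.

\begin{theorem}\label{main}
Let $m\geq1$, $n\geq0$. For every admissible function $g$ and every $\lambda\in\C^{m+1}$ there
exists a simple weight $W(m+1,n)$-module with support $\lambda+\Z^{m+1}$ and growth $e^g$.
\end{theorem}

Without the weight condition, the torus may be replaced with any variety, smooth or not.

\begin{theorem}\label{variety}
Let $X$ be an irreducible affine variety of dimension $m+1\geq2$, and let $n\geq 0$. For every
admissible function $g$ there exists a simple $\V$-module of growth $e^g$.
\end{theorem}

In terms of the superdimension of Borho and Kraft \cite{BK} this gives

\begin{corollary}\label{spectrum}
Let $m\geq1$ and $\frac12\leq\alpha\leq\beta\leq\frac{m+1}{m+2}$. There is a simple $\V$-module,
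which for $\V=W(m+1,n)$ may be taken to be a weight module, such that
$$
\liminf_{k\to\infty}\frac{\log\log\gamma(k)}{\log k}=\alpha,\qquad
\limsup_{k\to\infty}\frac{\log\log\gamma(k)}{\log k}=\beta .
$$
The upper limit never exceeds $\frac{m+1}{m+2}$ for a simple $\V$-module.
\end{corollary}

Lie algebras with non-integral growth invariants were built by Petrogradsky \cite{P2}. Here the
algebra is fixed, and only the simple module varies. As far as we know, no simple $\V$-module with
non-integral $d$ has appeared before. Ours are existence theorems. We do not classify the modules
of a given growth, and we do not treat growth slower than $\exp(k^{1/2})$.

The construction starts from a curve in $X$ and a point at infinity of this curve. We take the
vector fields whose terms of order $b$ in the transversal variables have a pole of order at most
$\psi(b)$, where $\psi$ is an infinite convex polygon. They form a subalgebra, whose codimension
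growth depends on the shape of $\psi$. We then choose a character of this subalgebra which is
non-degenerate at every scale, so that \emph{no} non-zero quotient of the induced module has
smaller growth. Three known tools are used: the partition estimate for enveloping algebras
\cite{Sm}, \cite{P1}, the filtration argument of Kostant \cite{K} and Skryabin \cite{Sk} for
Whittaker vectors, and the weighting functor of Nilsson \cite{N}, which was applied to Whittaker
modules in \cite{ZL}.

Section 2 sets up the notion of growth. In Section 3 we expand vector fields along a curve, and in
Section 4 we define the subalgebra and its character. The growth of the corresponding Whittaker
modules is found in Section 5, which proves Theorem \ref{variety}. We pass to weight modules and
prove Theorem \ref{main} in Section 6.

\section{Definitions and Notations}

We assume $m\geq1$ throughout. With $\pd_\alpha=\frac{\pd}{\pd\xi_\alpha}$ we have
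$$
\V=(\La\otimes\Der\R)\oplus\bigoplus_{\alpha=1}^n\A\,\pd_\alpha .
$$
Modules and submodules are $\Z_2$-graded. Put $\hpp=\Span\{\xi_1\pd_1,\ldots,\xi_n\pd_n\}$.
For the torus we also put $d_i=t_i\frac{\pd}{\pd t_i}$ and $\hp=\Span\{d_0,\ldots,d_m\}$. A
$W(m+1,n)$-module is a \emph{weight} module if $\hp\oplus\hpp$ is diagonalizable on it, and its
\emph{support} is the set of its $\hp$-weights. For an integer vector $r$, the sum of the absolute
values of its entries is denoted by $|r|$.

The letter $F$ always stands for a finite-dimensional $\Z_2$-graded subspace of $\V$. For real
$k$, let $U_k(F)\subset U(\V)$ be the span of the products of at most $k$ elements of $F$, and let
$\V_k(F)\subset\V$ be the span of the iterated brackets of at most $k$ elements of $F$. We write
$C$ for a constant $\geq1$ which may change from one formula to another. It may depend on $F$ and
on other fixed data, but never on $k$, $l$ or $\kappa$.

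\begin{definition}\label{def-growth}
A simple $\V$-module $M$ has growth $e^g$ if for a non-zero homogeneous vector $v\in M$

\noindent
(a) $\log\dim U_k(F)v\leq Cg(k)$ for every $F$ and all $k\geq1$;

\noindent
(b) $\log\dim U_k(F)v\geq C^{-1}g(k)$ for some $F$ and all large $k$.
\end{definition}

An admissible function satisfies
\begin{equation}\label{doubling}
g(k)\leq g(Ck)\leq Cg(k),\qquad C\geq 1 .
\end{equation}
Any two non-zero homogeneous vectors of $M$ are obtained from each other by elements of $U(\V)$,
so the definition does not depend on $v$. The function $\gamma(k)$ of the Introduction is
$\dim U_k(F)v$ for a sufficiently large $F$.

From now on we fix an admissible function $g$, normalized by $g(1)=1$.

\begin{lemma}\label{theta}
There is a continuous non-decreasing function $\theta$ on $[1,\infty)$ such that $\theta(1)=1$,
the ratio $\theta(\kappa)/\kappa$ is non-increasing, and
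\begin{equation}\label{scale}
\kappa\,\theta(\kappa)^m=g(k)\qquad\text{for}\quad\kappa=k/g(k),\quad k\geq1 .
\end{equation}
\end{lemma}

\begin{proof}
By (\ref{doubling}), $g$ is continuous. The function $\kappa=k/g(k)$ is the product of
$k^{1/(m+2)}$ and a non-decreasing function, so it is an increasing bijection of $[1,\infty)$.
Define $\theta$ by (\ref{scale}). Then $\theta(\kappa)^m=g(k)^2/k$ and
$(\theta(\kappa)/\kappa)^m=g(k)^{m+2}/k^{m+1}$, and the two monotonicity properties follow.
\end{proof}

In particular, $1\leq\theta(\kappa)\leq\kappa$ and $\theta(C\kappa)\leq C\theta(\kappa)$.
All our upper bounds come from the next statement.

\begin{proposition}\label{upper}
Let $\pp\subset\V$ be a subalgebra such that for every $F$
\begin{equation}\label{codim}
\dim\V_l(F)/(\V_l(F)\cap\pp)\leq C\,l\,\theta(l)^m,\qquad l\geq1 .
\end{equation}
If a vector $v$ of a $\V$-module satisfies $\pp v\subset\C v$, then
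$\log\dim U_k(F)v\leq Cg(k)$ for every $F$.
\end{proposition}

\begin{proof}
Choose a homogeneous basis of $\bigcup_l\V_l(F)$ which contains bases of all the spaces $\V_l(F)$
and $\V_l(F)\cap\pp$. The \emph{level} of a basis element is the least $l$ for which it lies in
$\V_l(F)$. Order the basis so that the elements of $\pp$ come last. Rewriting a product in the
PBW form does not increase the sum of the levels. Therefore $U_k(F)v$ is spanned by ordered
monomials of total level at most $k$ in the basis elements outside $\pp$, applied to $v$.

Let $l_1,l_2,\ldots$ be the levels of these elements, and let $\phi(l)$ be the number of $i$ with
$l_i\leq l$. With $\kappa=k/g(k)$, the number of such monomials is at most
$e^{k/\kappa}\prod_i(1-e^{-l_i/\kappa})^{-1}$. Since
$-\log(1-e^{-x})=\int_x^\infty\frac{dy}{e^y-1}$, we get
$$
\log\dim U_k(F)v\leq g(k)+\int_0^\infty\phi(\kappa y)\,\frac{dy}{e^y-1}.
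$$
By (\ref{codim}) and Lemma \ref{theta},
$$
\phi(\kappa y)\leq C\kappa\,\theta(\kappa)^m\max(y,y^{m+1})=Cg(k)\max(y,y^{m+1}).
$$
The integral of $\max(y,y^{m+1})/(e^y-1)$ converges, which gives the claim.
\end{proof}

Let $\R_{\leq l}$ be the space of polynomials of degree at most $l$ in a fixed finite set of
generators of $\R$. An element of $F$ raises the degree by a bounded amount. Thus for a fixed
$f\in\A$
\begin{equation}\label{degree}
\V_l(F)f\subset\R_{\leq Cl}\otimes\La .
\end{equation}

\begin{corollary}\label{top}
For every $F$ and every vector $v$ of a $\V$-module,
$$\log\dim U_k(F)v\leq Ck^{(m+1)/(m+2)}.$$
\end{corollary}

\begin{proof}
A derivation is determined by its values on generators, so (\ref{degree}) gives
$\dim\V_l(F)\leq Cl^{m+1}$. Apply Proposition \ref{upper} with $\pp=0$ and
$g(k)=k^{(m+1)/(m+2)}$, in which case $\theta(l)=l$.
\end{proof}

\section{Expansions of vector fields along a curve}

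Let $\B=\C((z^{-1}))[[u_1,\ldots,u_m]]$ and $d_0=z\frac{\pd}{\pd z}$. For an integer $s\geq0$ and a
series $f=\sum c_{a,p}z^au^p\in\B$, where $a\in\Z$, $p\in\Z_+^m$, put
$$
\deg_sf=\sup\{a-s|p|\ :\ c_{a,p}\neq0\}.
$$
This degree may be infinite. It does not increase with $s$, and
$\deg_s(ff')\leq\deg_sf+\deg_sf'$. Once an integer $s_0$ is fixed, we write $f\sim z^au^p$ and
$fd_0\sim z^au^pd_0$ when
$$
f=z^au^p(1+h),\qquad h\in\B,\quad\deg_{s_0}h<0 .
$$
This relation is compatible with products. Moreover, if $\eta\sim z^au^pd_0$,
$\tau\sim z^{a'}u^{p'}d_0$ and $a\neq a'$, then
\begin{equation}\label{lead}
\frac{1}{a'-a}[\eta,\tau]\sim z^{a+a'}u^{p+p'}d_0 .
\end{equation}
Indeed, the coefficient of $z^{a+a'}u^{p+p'}d_0$ in $[\eta,\tau]$ is the series
$$(a'-a)(1+h)(1+h')+(1+h)d_0(h')-(1+h')d_0(h).$$

\begin{proposition}\label{chart}
There exist an embedding of algebras $\R\subset\B$ and an integer $s_0\geq1$ such that

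\noindent
(1) every derivation of $\R$ is the restriction of an operator
$f_0d_0+\sum_{i=1}^mf_i\frac{\pd}{\pd u_i}$ with $f_i\in\B$ and $\deg_{s_0}f_i<\infty$ for
$0\leq i\leq m$;

\noindent
(2) $\R$ contains $u_1,\ldots,u_m$ and elements $z_+\sim z$, $z_-\sim z^{-1}$, and $\Der\R$
contains an element $D\sim d_0$;

\noindent
(3) the image of $\R$ under the substitution $u=0$ has Krull dimension $1$.
\end{proposition}

For the torus we shall always make the choice
\begin{equation}\label{torus}
z=t_0,\qquad u_i=t_i-1,\qquad s_0=1,\qquad z_\pm=t_0^{\pm1},\qquad D=d_0 ,
\end{equation}
for which (1)--(3) are clear. The proof below is needed only for Theorem \ref{variety}.

\begin{proof}
By Noether normalization, $\R$ is finite over a polynomial subalgebra $\C[w_0,\ldots,w_m]$, and
this extension becomes \'etale after inverting a polynomial $H\neq0$. After a translation of the
variables, $H(1,1,0,\ldots,0)\neq0$. Put $u_1=w_0w_1-1$, and $u_i=w_i$ for $i\geq2$. Let
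$\Gamma\subset X$ be an irreducible curve lying over the hyperbola $u=0$. The function $w_0H$ is
not identically zero on $\Gamma$, and $\R'=\R[(w_0H)^{-1}]$ is \'etale over
$\C[w_0,u_1,\ldots,u_m]$. Hence the partial derivatives with respect to $w_0,u_1,\ldots,u_m$ extend
to commuting derivations of $\R'$, which form a basis of $\Der\R'$ over $\R'$.

Take a place of $\C(\Gamma)$ over $w_0=\infty$, and identify the completion at this place with
$\C((z^{-1}))$ so that $w_0=z^\nu$, $\nu\geq1$. The Taylor expansion
$$
f\mapsto\sum_{p\in\Z_+^m}\frac{u^p}{p!}\,
\left.\frac{\pd^{|p|}f}{\pd u^p}\right|_\Gamma
$$
is a homomorphism $\R'\to\B$ sending $w_0$ to $z^\nu$ and $u_i$ to $u_i$. It is injective, because
$\R'$ is a domain algebraic over $\C[w_0,u]$. It commutes with $\frac{\pd}{\pd u_i}$. The
derivation $\nu w_0\frac{\pd}{\pd w_0}$ annihilates all $u_i$, so it is tangent to $\Gamma$. It
agrees with $d_0$ on $\C(w_0)$, and hence on $\C(\Gamma)$. Thus the expansion takes it to $d_0$.
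Property (3) holds since the image in question is $\C[\Gamma]$.

Fix generators of $\R'$. The derivative of order $p$ of a generator is a polynomial of degree at
most $1+C|p|$ in the generators, so its restriction to $\Gamma$ has degree at most $C(1+|p|)$ in
$z$. Consequently $\deg_s$ is finite on the generators, and hence on all of $\R'\setminus\{0\}$,
for large $s$. This proves (1). It also shows that any given $f\in\R'$ with
$f|_\Gamma=z^a+(\text{lower powers of }z)$ satisfies $f\sim z^a$ when $s_0$ is large enough.

The degrees in $z$ of the non-zero elements of $\C[\Gamma]$ form a semigroup which generates the
group $\Z$. It contains $\nu$ and $-\nu$, the degrees of $w_0$ and $w_1$, so it equals $\Z$. This
provides $z_\pm$. Finally, $(w_0H)^jd_0$ preserves $\R$ for large $j$. Multiplying it by a scalar
and by a power of $z_+$ or $z_-$, we obtain $D$.
\end{proof}

The operator in (1) is determined by its values on $z_+,u_1,\ldots,u_m$. We may therefore view
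$\V$ as a Lie superalgebra of formal vector fields with coefficients in $\B\otimes\La$. We assign
the \emph{bidegree} $(a,|p|)$ to the monomials $z^au^p\xi^rd_0$ and $z^au^p\xi^r\pd_\alpha$, and
the bidegree $(a,|p|-1)$ to $z^au^p\xi^r\frac{\pd}{\pd u_i}$. Bidegrees add under the bracket. For
$\eta\in\V$, let $\deg_s\eta$ be the supremum of $a-sb$ over the bidegrees $(a,b)$ of the monomials
of $\eta$. By (1), $\deg_s\eta<\infty$ for $s\geq s_0$.

\section{Subalgebras defined by a convex polygon}

For an integer $q\geq1$, let $\kappa_q$ be the least $\kappa\geq 1$ with $\theta(\kappa)\geq q$,
and let $\kappa_q=\infty$ if there is no such $\kappa$. We have $\kappa_1=1$, and
$\theta(\kappa_q)=q$ whenever $\kappa_q$ is finite. By Lemma \ref{theta}, the sequence
$\kappa_q/q$ is non-decreasing. Put
$$
\sigma_q=s_0+\lceil\kappa_q/q\rceil ,
$$
and define $\psi\colon\Z_+\to\Z\cup\{\infty\}$ by
$$
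\psi(0)=-1,\qquad\psi(b)=\psi(b-1)+\sigma_q\quad\text{for }\ 2m(q-1)<b\leq2mq .
$$
We set $a_q=\psi(2mq)$ for $q\geq0$. Thus $a_0=-1$, and $3\leq a_1<\infty$.

\begin{lemma}\label{polygon}
(a) If $\psi(b+b')<\infty$, then $\psi(b)+\psi(b')<\psi(b+b')$.

\noindent
(b) Let $\kappa_q<\infty$, $s=\sigma_q$ and $c=2mqs-a_q$. Then $c\geq1$, and $sb-c\leq\psi(b)$ for
all $b\geq0$.

\noindent
(c) We have $\psi(b)-s_0b\geq b-1$ for all $b\geq0$, and $\psi(b)-s_0b\geq\kappa_q$ for
$b\geq4mq$.
\end{lemma}

\begin{proof}
The increments of $\psi$ are non-decreasing, so
$\psi(b+b')-\psi(b)\geq\psi(b')-\psi(0)=\psi(b')+1$, which is (a). In (b), the increments are at
most $s$ up to the point $2mq$ and at least $s$ after it. Hence the line $sb-c$, which passes
through $(2mq,a_q)$, is nowhere above $\psi$. At $b=0$ this gives $c\geq1$. For (c), note that the
increments of $\psi(b)-s_0b$ are all at least $1$, and are at least $\kappa_q/q$ after the point
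$2mq$.
\end{proof}

Let $\n$ be the space of those $\eta\in\V$ all of whose monomials have bidegrees $(a,b)$ with
$$
b\geq0,\qquad a\leq\psi(b),
$$
and let $\pp=\hpp\oplus\n$. Denote by $Q$ the set of all $q\in\{1,2,4,8,\ldots\}$ with
$\kappa_q<\infty$, and let $\one=(1,\ldots,1)\in\Z^m$. For $\eta\in\V$ we define $\chi(\eta)$ to be
the sum of the coefficients in $\eta$ of the monomials
\begin{equation}\label{marked}
z^{a_q}u^{2q\one}d_0,\qquad q\in Q\cup\{0\}.
\end{equation}
The sum is finite, since $\deg_{s_0}\eta<\infty$ while $a_q-2mqs_0\geq2mq-1$. Note that the
monomials (\ref{marked}) lie on the polygon $a=\psi(b)$.

\begin{theorem}\label{subalgebra}
The space $\pp$ is a subalgebra of $\V$ satisfying (\ref{codim}), and the restriction of $\chi$ to
$\pp$ is a character.
\end{theorem}

\begin{proof}
By Lemma \ref{polygon}(a), all monomials of an element of $[\n,\n]$ satisfy $b\geq0$ and
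$a<\psi(b)$. Thus $[\n,\n]\subset\n$ and $\chi([\n,\n])=0$. The adjoint action of the abelian
algebra $\hpp$ multiplies each monomial by a scalar and annihilates the monomials (\ref{marked}).
Hence $\pp$ is a subalgebra and $\chi$ is a character of it.

We now count linear conditions on $\eta\in\V_l(F)$ which ensure that $\eta\in\n$. The monomials
with $b=-1$ are absent from $\eta$ exactly when the elements $\eta(u_i)\in\A$ vanish at $u=0$. By
(\ref{degree}) and Proposition \ref{chart}(3), this amounts to at most $Cl$ conditions.

Next, there is a constant $C_1\geq1$ with $\deg_{s_0}\eta\leq C_1l$ for all $l\geq 1$ and
$\eta\in\V_l(F)$. It remains to remove the monomials with
\begin{equation}\label{bad}
b\geq0,\qquad\psi(b)-s_0b<a-s_0b\leq C_1l .
\end{equation}
Put $q=\lfloor\theta(C_1l)\rfloor+1$. Then $\kappa_q>C_1l$ and $q\leq2C_1\theta(l)$. By Lemma
\ref{polygon}(c), the inequalities (\ref{bad}) force $b<4mq$ and $0\leq a-s_0b\leq C_1l$. There are
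at most $Clq^m\leq Cl\theta(l)^m$ such monomials, and (\ref{codim}) follows.
\end{proof}

{\bf Example.} Let $g(k)=k^{d/(d+1)}$ with a real $d$, $1<d\leq m+1$. Then
$\theta(\kappa)=\kappa^{(d-1)/m}$, the polygon $\psi(b)$ grows like $b^{m/(d-1)}$, and the right
hand side of (\ref{codim}) is $Cl^d$. For $d=1$ we have $\theta=1$, $Q=\{1\}$, and $\psi(b)=\infty$
for $b>2m$.

\section{Growth of Whittaker modules}

A \emph{Whittaker vector} in a $\V$-module is a non-zero homogeneous vector $v$ such that
$\eta v=\chi(\eta)v$ for all $\eta\in\pp$. Let $F_0$ be the span of $z_+D$, $z_+^2D$ and
$u_1D,\ldots,u_mD$. This section is devoted to the following result.

\begin{theorem}\label{whittaker}
Let $v$ be a Whittaker vector in an arbitrary $\V$-module. Then
$\log\dim U_k(F)v\leq Cg(k)$ for every $F$, and $\log\dim U_k(F_0)v\geq C^{-1}g(k)$ for large $k$.
\end{theorem}

The first inequality follows from Theorem \ref{subalgebra} and Proposition \ref{upper}. For the
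second one we produce, at each scale, a large system of creation and annihilation operators.

Fix a real $k\geq1$ and put $\kappa=k/g(k)$. Let $q$ be the largest power of $2$ not exceeding
$\theta(\kappa)$. Then $\kappa_q\leq\kappa$, so $q\in Q$, and also $q\leq\kappa$. Put
$$
s=\sigma_q,\qquad c=2mqs-a_q,\qquad K=2m(s_0+2)\lceil\kappa\rceil .
$$
Since $qs\leq(s_0+1)q+\kappa_q\leq(s_0+2)\kappa$, we have $K\geq2mqs>a_q$. Consider the index set
$$
I=\{(a,p)\in\Z\times\Z_+^m\ :\ K<a\leq2K,\ \ 0\leq p_1,\ldots,p_m<q\},
$$
and fix a total order on it. Its cardinality is $Kq^m$, so by (\ref{scale})
\begin{equation}\label{size}
2^{-m}g(k)\leq|I|\leq Cg(k).
\end{equation}

Let $i=(a,p)\in I$. Bracket $z_+^2D$ with $z_+D$ a total of $a-2$ times, and then with each
$u_jD$ a total of $p_j$ times. By (\ref{lead}), a scalar multiple $x_i$ of the result satisfies
\begin{equation}\label{x}
x_i\sim z^au^pd_0,\qquad x_i\in\V_{a+|p|}(F_0)\subset\V_{C\kappa}(F_0).
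\end{equation}
We also put
\begin{equation}\label{y}
y_i=z_-^{\,a-a_q}u^{2q\one-p}D\sim z^{a_q-a}u^{2q\one-p}d_0 .
\end{equation}
For a polynomial $f$ in commuting variables $X_i$, $i\in I$, let $f(x)\in U(\V)$ be obtained by
ordering each monomial and replacing $X_i$ with $x_i$.

\begin{proposition}\label{return}
Let $v$ be a Whittaker vector and let $f$ be a non-zero polynomial of degree at most $N$. Then
there is a product $Y$ of at most $N$ factors $y_i$ such that $Yf(x)v$ is a non-zero multiple
of $v$.
\end{proposition}

\begin{proof}
We work in the Lie algebra $\g\subset\Der\R$ of the derivations of the form $hd_0$, $h\in\B$. It
contains all $x_i$ and $y_i$. We write $\deg$ for $\deg_s$. If $\eta\in\g$ has $\deg\eta\leq-c$,
then its monomials satisfy $a\leq sb-c\leq\psi(b)$ by Lemma \ref{polygon}(b). Those of degree less
than $-c$ lie strictly below the polygon and do not contribute to $\chi$. Hence
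\begin{equation}\label{kill}
\eta v=\chi(\eta)v\ \text{ if }\deg\eta\leq-c,\qquad\chi(\eta)=0\ \text{ if }\deg\eta<-c .
\end{equation}

For $i=(a,p)$ put $\delta_i=a-s|p|$. This number is positive, as $a>K\geq 2mqs$. We have
$\deg x_i=\delta_i$ and $\deg y_i=-c-\delta_i$. In particular, $y_iv=0$. We claim that for
$j=(a',p')\in I$ with $\delta_j\leq\delta_i$
\begin{equation}\label{pairing}
\deg[y_i,x_j]\leq-c,\qquad
\chi([y_i,x_j])=\begin{cases}2a-a_q,& j=i,\\ 0,& j\neq i.\end{cases}
\end{equation}
For $\delta_j<\delta_i$ this follows from (\ref{kill}). For $\delta_j=\delta_i$, formula
(\ref{lead}) shows that $[y_i,x_j]$ is the sum of
$$
(a+a'-a_q)\,z^{a_q-a+a'}u^{2q\one-p+p'}d_0
$$
and monomials of degree less than $-c$. The exponents of $u$ in this term lie strictly between $q$
and $3q$. Since $Q$ consists of powers of $2$, the only monomial in (\ref{marked}) with this
property is $z^{a_q}u^{2q\one}d_0$, and it occurs exactly when $j=i$. This proves (\ref{pairing}).
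Note that $2a-a_q\neq0$.

For a non-zero $\eta\in\g$ put $\wt\eta=\deg\eta+c$. A non-zero bracket satisfies
\begin{equation}\label{drop}
\wt[\eta,\tau]\leq\wt\eta+\wt\tau-c,\qquad\text{where } c\geq1 .
\end{equation}
Let $M_\rho$ be the span of the vectors $\eta_1\cdots\eta_lv$ with $l\geq0$, $\eta_j\in\g$ and
$\sum\wt\eta_j\leq\rho$. Suppose that one of the factors of such a vector has $\wt\eta_j\leq0$.
Moving it to the right and using (\ref{kill}) and (\ref{drop}), we get
\begin{equation}\label{move}
\eta_1\cdots\eta_lv\equiv\chi(\eta_j)\,\eta_1\cdots\eta_{j-1}\eta_{j+1}\cdots\eta_lv
\pmod{M_{\rho-1}},
\end{equation}
and the omitted terms have $l-1$ factors. If $\rho<0$, then some $\wt\eta_j$ is negative, and
$\chi(\eta_j)=0$. Induction on $l$ now shows that $M_\rho=0$ for $\rho<0$.

Since $y_iv=0$, we have
\begin{equation}\label{leibniz}
y_i\,\eta_1\cdots\eta_lv=\sum_{j=1}^l\eta_1\cdots[y_i,\eta_j]\cdots\eta_lv ,
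\end{equation}
and so $y_iM_\rho\subset M_{\rho-\delta_i-c}$.

Give the variable $X_i$ the positive weight $\wt x_i=\delta_i+c$. Splitting off the component of
$f$ of the largest weight, we see that it is enough to prove the following assertion.

\emph{Let $f\neq0$ have degree at most $N$ and be homogeneous of weight $\rho$, and let
$w\in f(x)v+M_{\rho-1}$. Then a product of at most $N$ factors $y_i$ takes $w$ to a non-zero
multiple of $v$.}

We use induction on $N$. If $f$ is a constant, then $\rho=0$ and $w$ is already such a multiple.
Otherwise, among the variables occurring in $f$, choose $X_i$, $i=(a,p)$, with the largest
$\delta_i$. Apply (\ref{leibniz}) to each monomial of $f(x)v$. By (\ref{pairing}) and (\ref{move}),
$$
y_iw\in(2a-a_q)\frac{\pd f}{\pd X_i}(x)\,v+M_{\rho-\delta_i-c-1}.
$$
The derivative is non-zero, has degree at most $N-1$, and is homogeneous of weight
$\rho-\delta_i-c$. Thus the induction hypothesis applies to $y_iw$.
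\end{proof}

\begin{proof}[Proof of Theorem \ref{whittaker}]
Let $B_k$ be the space of all $f(x)$ with $f$ of degree at most one in each variable. By
Proposition \ref{return}, $\dim B_kv=\dim B_k=2^{|I|}$. Since $\kappa g(k)=k$, it follows from
(\ref{size}) and (\ref{x}) that
\begin{equation}\label{B}
B_k\subset U_{Ck}(F_0),\qquad\log\dim B_k\geq C^{-1}g(k).
\end{equation}
This holds for every real $k\geq1$, and (\ref{doubling}) gives the required lower bound.
\end{proof}

To prove Theorem \ref{variety}, consider the induced module
$$
M(\chi)=U(\V)\otimes_{U(\pp)}\C v,
$$
where $v$ is even and $\pp$ acts on it by $\chi$. It is non-zero by the PBW theorem. Being cyclic,
it has a simple quotient. The image of $v$ in any simple quotient is a Whittaker vector, so by
Theorem \ref{whittaker} every simple quotient of $M(\chi)$ has growth $e^g$.

\section{Weight $W(m+1,n)$-modules of intermediate growth}

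In this section $\V=W(m+1,n)$, with the choices (\ref{torus}). The adjoint action of $\hp$ gives
$\Z^{m+1}$-gradings of $\V$ and $U(\V)$, and the word \emph{degree} now refers to them. The
component of degree $r$ of $Y\in U(\V)$ is denoted by $Y_r$. Enlarging $F$ if necessary, we
consider only subspaces $F$ which are $\Z^{m+1}$-graded.

For $\mu\in\C^{m+1}$ let $\mm_\mu$ be the ideal of $U(\hp)$ generated by the elements $d_i-\mu_i$.
The weighting functor \cite{N} takes $M(\chi)$ to the $\V$-module
$$
\W=\bigoplus_{\mu\in\lambda+\Z^{m+1}}M(\chi)/\mm_\mu M(\chi),
$$
on which an element $\eta\in\V$ of degree $r$ acts by
$$
\eta\,(w+\mm_\mu M(\chi))=\eta w+\mm_{\mu+r}M(\chi).
$$
This is well defined, because $\eta(d_i-\mu_i)=(d_i-\mu_i-r_i)\eta$. The summands of $\W$ are its
weight spaces for $\hp$. As $\hpp v=0$, the action of $\hpp$ is diagonalizable too, so $\W$ is a
weight module.

Let $v_\mu\in\W$ be the class of $v$ in the summand with index $\mu$. For $i\geq1$ the field
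$d_i=(1+u_i)\frac{\pd}{\pd u_i}$ contains the monomial $\frac{\pd}{\pd u_i}$. Neither these
monomials nor $d_0$ occur in elements of $\pp$, so $\hp\cap\pp=0$. By the PBW theorem, $M(\chi)$ is
a free $U(\hp)$-module with a basis containing $v$. Hence $v_\mu\neq0$.

The vectors $v_\mu$ need not be Whittaker vectors, so Theorem \ref{whittaker} cannot be applied to
them. The next lemma lets us move between them at a linear cost, and this will be enough.

\begin{lemma}\label{shift}
There exist a subspace $F_1$ and elements $E_r\in U_{C|r|}(F_1)$ of degree $r$, for all
$r\in\Z^{m+1}$, such that $E_rv=v$. Here $C$ does not depend on $r$.
\end{lemma}

\begin{proof}
The degrees of the even homogeneous elements of $U(\V)$ which fix $v$ form a semigroup $S$. For
$p\in\Z^m$ write $t^p=t_1^{p_1}\cdots t_m^{p_m}$. The field $t_0^{-1}t^pd_0=z^{-1}(1+u)^pd_0$ lies
in $\n$, and the value of $\chi$ on it is $1$. Hence $(-1,p)\in S$ for all $p$.

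The field $z^{a_1}u^{2\cdot\one}d_0$ also fixes $v$. Write it as a finite sum
$\sum_pc_p\,t_0^{a_1}t^pd_0$. Then the element
$$
\sum_pc_p\,(t_0^{a_1}t^pd_0)(t_0^{-1}t^{-p}d_0)
$$
fixes $v$ and has degree $(a_1-1,0)$, where $a_1-1>0$. It follows that $S=\Z^{m+1}$. Choose $E_r$
for the finitely many $r$ with $|r|=1$, and define the general $E_r$ as a product of $|r|$ of
these.
\end{proof}

We have $E_rv_\mu=v_{\mu+r}$. Also, if $Y\in U(\V)$ has degree $r$, then the class of $Yv$ in the
summand with index $\mu$ is $Yv_{\mu-r}$. Thus each of the vectors $v_\mu$ generates $\W$, and in
particular $\W$ has a simple quotient.

\begin{theorem}\label{weight}
Every simple quotient $P$ of $\W$ is a weight module with support $\lambda+\Z^{m+1}$ and growth
$e^g$.
\end{theorem}

\begin{proof}
Let $\pi_\mu\colon M(\chi)\to P_\mu$ be the natural maps, and put $\bar v_\mu=\pi_\mu(v)$. Each
$\bar v_\mu$ generates $P$, so it is non-zero, and the support is as stated. For $Y\in U(\V)$ and
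$w\in M(\chi)$ we have
\begin{equation}\label{pi}
\pi_\mu(Yw)=\sum_rY_r\,\pi_{\mu-r}(w).
\end{equation}

The degrees $r$ occurring in $U_k(F)$ satisfy $|r|\leq Ck$. By (\ref{pi}),
$$
U_k(F)\bar v_\lambda\subset\sum_{|r|\leq Ck}\pi_{\lambda+r}\big(U_k(F)v\big).
$$
The number of summands is bounded by a polynomial in $k$, and $g(k)\geq k^{1/2}$. So Theorem
\ref{whittaker} gives $\log\dim U_k(F)\bar v_\lambda\leq Cg(k)$.

For the lower bound we fix $k$ and use the notation of Section 5. By (\ref{torus}), the elements
(\ref{y}) are now
$$
y_i=t_0^{a_q-a}(t_1-1)^{2q-p_1}\cdots(t_m-1)^{2q-p_m}d_0 .
$$
The degrees $r$ of their components satisfy $|r|\leq2K+2mq\leq C\kappa$. By (\ref{size}), there is
a constant $C_2$ such that all components of a product of at most $|I|$ of these elements have
degrees with $|r|\leq C_2k$. Consider the linear map
$$
\Pi\colon B_k\to P,\qquad\Pi(Z)=\sum_{|r|\leq C_2k}\pi_{\lambda-r}(Zv).
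$$

We claim that $\Pi$ is injective. Let $Z\neq0$. By Proposition \ref{return}, there is a product
$Y$ of at most $|I|$ factors $y_i$ with $YZv=\zeta v$, $\zeta\neq0$. Then (\ref{pi}) gives
$$
0\neq\zeta\bar v_\lambda=\sum_{|r|\leq C_2k}Y_r\,\pi_{\lambda-r}(Zv).
$$
Hence one of the summands of $\Pi(Z)$ is non-zero. These summands have distinct weights, so
$\Pi(Z)\neq0$.

Let $F$ be a graded subspace containing $F_0$ and $F_1$. By (\ref{B}), the components $Z_{r'}$ of
$Z\in B_k$ lie in $U_{Ck}(F)$, and they vanish unless $|r'|\leq Ck$. By (\ref{pi}) and Lemma
\ref{shift}, for $|r|\leq C_2k$
$$
\pi_{\lambda-r}(Zv)=\sum_{r'}Z_{r'}\bar v_{\lambda-r-r'}
=\sum_{r'}Z_{r'}E_{-r-r'}\bar v_\lambda\in U_{Ck}(F)\bar v_\lambda .
$$
Thus $\dim U_{Ck}(F)\bar v_\lambda\geq\dim B_k$. The lower bound follows from (\ref{B}) and
(\ref{doubling}).
\end{proof}

\begin{remark}
The module $P$ is not a strong Harish-Chandra module, even for $g(k)=k^{1/2}$. Indeed, by
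\cite{BFIK} a simple strong Harish-Chandra module is either a quotient of a tensor module, and then
has polynomial growth, or is of the highest weight type, and then has its support in a half-space.
\end{remark}

Theorem \ref{weight} establishes Theorem \ref{main}. It remains to derive Corollary
\ref{spectrum}. Let $G$ be the continuous function on $[0,\infty)$ with $G(0)=0$ which has slope
$\alpha$ on $[0,1]$, and whose slope on $[j!,(j+1)!]$ is $\alpha$ for odd $j$ and $\beta$ for even
$j\geq2$. The function $g(k)=e^{G(\log k)}$ is admissible, since all the slopes lie between
$\frac12$ and $\frac{m+1}{m+2}$. The lower and upper limits of $G(x)/x$ at infinity are $\alpha$
and $\beta$. Theorems \ref{main} and \ref{variety} now provide the required modules, and the last
assertion is Corollary \ref{top}.

\end{document}
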